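\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\class}[1]{\mathcal{#1}}
\newcommand{\tilclass}[1]{\widetilde{\class{#1}}}
\newcommand{\mono}{\rightarrowtail}
\newcommand{\epi}{\twoheadrightarrow}

\begin{document}

\title{How to construct a Hovey triple by effacing extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Gillespie's theorem that two compatible complete hereditary cotorsion pairs in an exact category come from a unique Hovey triple. An object $X$ is declared trivial when the functor $\Ext^1(-,X)$, restricted to the cofibrant objects, is effaceable by epimorphisms with trivially cofibrant kernel. The closure properties of the trivial objects are then read off from long exact sequences, and their two usual descriptions are obtained along the way.
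\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Let $\cat{A}$ be an exact category, for instance an abelian one. All monomorphisms and epimorphisms below are admissible. A \emph{cotorsion pair} $(\class{X},\class{Y})$ consists of two classes that are each other's $\Ext^1$-orthogonals, that is, $\class{X}={}^{\perp}\class{Y}$ and $\class{Y}=\class{X}^{\perp}$. It is \emph{complete} if every object $A$ fits into short exact sequences $Y\mono X\epi A$ and $A\mono Y'\epi X'$ with $X,X'\in\class{X}$ and $Y,Y'\in\class{Y}$. It is \emph{hereditary} if $\class{X}$ is closed under kernels of epimorphisms between its objects and $\class{Y}$ is closed under cokernels of monomorphisms between its objects. A class is \emph{thick} if it is closed under retracts and has the two out of three property for short exact sequences.

A \emph{Hovey triple} $(\class{Q},\class{W},\class{R})$ consists of three classes such that $\class{W}$ is thick and
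$$(\class{Q},\tilclass{R}):=(\class{Q},\class{W}\cap\class{R}) \quad\text{and}\quad (\tilclass{Q},\class{R}):=(\class{Q}\cap\class{W},\class{R})$$
are complete cotorsion pairs. When $\cat{A}$ is weakly idempotent complete, Hovey triples correspond bijectively to exact model structures, the three classes being the cofibrant, the trivial and the fibrant objects~\cite{hovey,gillespie-exact}. The two pairs of a Hovey triple satisfy:
\begin{enumerate}
\item $\tilclass{R}\subseteq\class{R}$ and $\tilclass{Q}\subseteq\class{Q}$.
\item $\tilclass{Q}\cap\class{R}=\class{Q}\cap\tilclass{R}$.
\end{enumerate}
Gillespie showed that, for hereditary pairs, these conditions are also sufficient. The purpose of this note is to give a simpler proof of his result.

\begin{theorem}[Gillespie~\cite{gillespie-triple}]\label{thm-main}
Suppose that $(\class{Q},\tilclass{R})$ and $(\tilclass{Q},\class{R})$ are complete hereditary cotorsion pairs in $\cat{A}$ for which \textnormal{(1)} and \textnormal{(2)} hold. Then exactly one thick class $\class{W}$ makes $(\class{Q},\class{W},\class{R})$ a Hovey triple. It is equal to each of the classes
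\begin{align*}
\class{W}_1&=\{\,X \mid \text{there is an exact } X\mono R\epi S \text{ with } R\in\tilclass{R},\ S\in\tilclass{Q}\,\},\\
\class{W}_2&=\{\,X \mid \text{there is an exact } R\mono S\epi X \text{ with } R\in\tilclass{R},\ S\in\tilclass{Q}\,\}.
\end{align*}
\end{theorem}

Our proof works in any exact category. Weak idempotent completeness is needed only to pass from the triple to the model structure.

The case of two injective or two projective cotorsion pairs is due to Becker~\cite{becker}. Gillespie's proof first shows $\class{W}_1=\class{W}_2$ by a pullback. It then treats retracts by a homotopy argument, extensions by a horseshoe construction, and cokernels by two further pushouts. Zhou~\cite{zhou} carries the same plan over to extriangulated categories. Nakaoka and Palu~\cite[Section~5]{nakaoka-palu} take $\class{W}_1=\class{W}_2$ as a hypothesis and deduce the two out of three property by octahedral diagrams. Combined with Gillespie's first two steps, this gives another proof. There is also a generalization to weak factorization systems by Di, Li and Liang~\cite{di-li-liang}, whose verification that it covers the abelian case uses Theorem~\ref{thm-main}.

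In the proofs just described an object is trivial when a certain short exact sequence exists, so closure properties are established by building such sequences. We instead define $\class{W}$ by a condition on the functor $\Ext^1(-,X)$. Closure under retracts and extensions then becomes formal, and closure under cokernels takes one dimension shift. This gives $\class{W}_2\subseteq\class{W}\subseteq\class{W}_1$, and duality turns the inclusions into equalities. No pullback, pushout or horseshoe diagram has to be built, and $\class{W}_1=\class{W}_2$ needs no separate proof. In exchange we use the long exact sequences of Yoneda $\Ext$ as far as $\Ext^2$.

The individual tools are classical. Effaceable functors go back to Grothendieck~\cite{grothendieck}, and we use a relative form of the elementwise notion found in~\cite[Appendix~A]{keller}. The factorization through $\tilclass{Q}\cap\class{R}$ in Claim~2 also occurs in~\cite{becker} and in Gillespie's treatment of retracts. The uniqueness argument is essentially that of~\cite[Proposition~3.2]{gillespie-recollements}. The contribution here is the definition of $\class{W}$ and the proof it leads to.

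\section{Proof of the theorem}\label{sec-proof}

Fix two cotorsion pairs as in Theorem~\ref{thm-main}. We use the following general facts about exact categories.
\begin{itemize}
\item A short exact sequence induces a long exact sequence of Yoneda $\Ext$ groups in either variable, natural in the other one; see~\cite[Appendix~A]{positselski}. In particular, both classes of a cotorsion pair are closed under extensions. (We argue with elements, so it does not matter whether these groups are small.)
\item A composite $pq$ of epimorphisms is an epimorphism, and there is a short exact sequence $\ker q\mono\ker pq\epi\ker p$. This is dual to~\cite[Lemma~3.5]{buhler}.
\end{itemize}
The hereditary hypothesis enters only through the well-known formula
\begin{equation}\label{eq-ext2}
\Ext^2(Q,R)=0\qquad\text{for } Q\in\class{Q},\ R\in\tilclass{R} \tag{$*$}
\end{equation}
and its dual; see~\cite[Section~6]{stovicek}. We recall the reason. An element of $\Ext^2(Q,R)$ vanishes when pulled back along the last map $B\epi Q$ of an exact sequence representing it. By completeness we may precompose this map with an epimorphism $Q'\epi B$ where $Q'\in\class{Q}$. The kernel $K$ of $Q'\epi Q$ lies in $\class{Q}$ by heredity, so the element comes from $\Ext^1(K,R)=0$.

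\begin{proof}[Proof of Theorem~\ref{thm-main}]
Call a contravariant functor $F$ from $\class{Q}$ to abelian groups \emph{effaceable} if, for every $Q\in\class{Q}$ and $x\in F(Q)$, there is an epimorphism $p\colon Q'\epi Q$ with kernel in $\tilclass{Q}$ such that $p^*x=0$. Here $Q'\in\class{Q}$ automatically, by (1). Write $E^n_X$ for the restriction of $\Ext^n(-,X)$ to $\class{Q}$, and put
$$\class{W}=\{\,X\in\cat{A}\mid E^1_X\text{ is effaceable}\,\}.$$
We will repeatedly use the following observation.
\begin{equation}\label{eq-middle}
\text{If $F'\to F\to F''$ is exact and $F',F''$ are effaceable, then so is $F$.} \tag{$**$}
\end{equation}
Indeed, given $x\in F(Q)$, choose $p$ killing its image in $F''(Q)$. Then $p^*x$ lifts to $F'(Q')$, and we choose $q$ killing the lift. Now $(pq)^*x=0$, and $\ker pq\in\tilclass{Q}$ because $\tilclass{Q}$ is closed under extensions.

\medskip

\noindent\underline{Claim 1}. \emph{$\class{W}$ contains $\tilclass{R}$ and $\tilclass{Q}$, and is closed under retracts and extensions.}

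If $R\in\tilclass{R}$, then $E^1_R=0$. If $S\in\tilclass{Q}$, then the class of an extension $S\mono Q'\epi Q$ is killed by its own epimorphism $Q'\epi Q$. If $X$ is a retract of $Y$, then $E^1_X$ is a subfunctor of $E^1_Y$. Finally, for an exact sequence $X\mono Y\epi Z$ with $X,Z\in\class{W}$, apply \eqref{eq-middle} to $E^1_X\to E^1_Y\to E^1_Z$.

\medskip

\noindent\underline{Claim 2}. \emph{$\class{W}\cap\class{R}=\tilclass{R}$ and $\class{W}\subseteq\class{W}_1$.}

We have $\tilclass{R}\subseteq\class{W}\cap\class{R}$ by Claim~1 and (1). Conversely, let $R\in\class{W}\cap\class{R}$, $Q\in\class{Q}$ and $x\in\Ext^1(Q,R)$. Choose an extension $\varepsilon\colon S\mono Q'\epi Q$ with $S\in\tilclass{Q}$ whose epimorphism kills $x$. Exactness of
$$\Hom(S,R)\to\Ext^1(Q,R)\to\Ext^1(Q',R)$$
gives $x=f_*\varepsilon$ for some $f\colon S\to R$. By completeness there is an exact sequence $S\mono I\epi S'$ with $I\in\class{R}$ and $S'\in\tilclass{Q}$. Then $I\in\tilclass{Q}\cap\class{R}\subseteq\tilclass{R}$ by (2), and $f$ factors through $I$ because $\Ext^1(S',R)=0$. So $x$ comes from $\Ext^1(Q,I)=0$. This shows $R\in\class{Q}^{\perp}=\tilclass{R}$.

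Now let $X\in\class{W}$, and take an exact sequence $X\mono R\epi S$ with $R\in\class{R}$ and $S\in\tilclass{Q}$. By Claim~1 we have $R\in\class{W}\cap\class{R}=\tilclass{R}$, so $X\in\class{W}_1$.

\medskip

\noindent\underline{Claim 3}. \emph{$\class{W}$ is closed under cokernels of monomorphisms, and $\class{W}_2\subseteq\class{W}$.}

Let $X\mono Y\epi Z$ be exact with $X,Y\in\class{W}$. Claim~2 provides an exact sequence $X\mono R\epi S$ with $R\in\tilclass{R}$ and $S\in\tilclass{Q}\subseteq\class{W}$. By \eqref{eq-ext2} we have exact sequences
$$E^1_S\to E^2_X\to E^2_R=0 \qquad\text{and}\qquad E^1_Y\to E^1_Z\to E^2_X.$$
Applying \eqref{eq-middle} to each in turn shows that $E^2_X$, and then $E^1_Z$, is effaceable. Thus $Z\in\class{W}$. Since $\class{W}$ contains $\tilclass{R}$ and $\tilclass{Q}$, it follows that $\class{W}_2\subseteq\class{W}$.

\medskip

\noindent($(\class{Q},\class{W},\class{R})$ is a Hovey triple.) The pairs $(\class{R},\tilclass{Q})$ and $(\tilclass{R},\class{Q})$ satisfy the hypotheses of the theorem in $\cat{A}^{\mathrm{op}}$, and passing to them interchanges $\class{W}_1$ and $\class{W}_2$. So Claims~2 and~3, applied in $\cat{A}^{\mathrm{op}}$, yield a class $\class{W}'$ that is closed under kernels of epimorphisms in $\cat{A}$ and satisfies $\class{Q}\cap\class{W}'=\tilclass{Q}$ and $\class{W}_1\subseteq\class{W}'\subseteq\class{W}_2$. Therefore
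$$\class{W}\subseteq\class{W}_1\subseteq\class{W}'\subseteq\class{W}_2\subseteq\class{W},$$
and all four classes coincide. This class is closed under retracts, extensions, cokernels of monomorphisms and kernels of epimorphisms, so it is thick. It meets $\class{R}$ in $\tilclass{R}$ and $\class{Q}$ in $\tilclass{Q}$, so $(\class{Q},\class{W},\class{R})$ is a Hovey triple.

\medskip

\noindent(Uniqueness.) Let $(\class{Q},\class{V},\class{R})$ be any Hovey triple. Then $\class{V}\cap\class{R}=\class{Q}^{\perp}=\tilclass{R}$ and $\class{Q}\cap\class{V}={}^{\perp}\class{R}=\tilclass{Q}$. Given $X$, take an exact sequence $X\mono R\epi S$ with $R\in\class{R}$ and $S\in\tilclass{Q}$. By thickness, $X\in\class{V}$ if and only if $R\in\class{V}\cap\class{R}=\tilclass{R}$. The same criterion holds for $\class{W}$, so $\class{V}=\class{W}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{becker}
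H.~Becker, \emph{Models for singularity categories}, Adv. Math. \textbf{254} (2014), 187--232.

\bibitem{buhler}
T.~B\"uhler, \emph{Exact categories}, Expo. Math. \textbf{28} (2010), 1--69.

\bibitem{di-li-liang}
Z.~Di, L.~Li and L.~Liang, \emph{Compatible weak factorization systems and model structures}, arXiv:2405.00312.

\bibitem{gillespie-exact}
J.~Gillespie, \emph{Model structures on exact categories}, J. Pure Appl. Algebra \textbf{215} (2011), 2892--2902.

\bibitem{gillespie-triple}
J.~Gillespie, \emph{How to construct a Hovey triple from two cotorsion pairs}, Fund. Math. \textbf{230} (2015), 281--289; arXiv:1406.2619.

\bibitem{gillespie-recollements}
J.~Gillespie, \emph{Gorenstein complexes and recollements from cotorsion pairs}, Adv. Math. \textbf{291} (2016), 859--911.

\bibitem{grothendieck}
A.~Grothendieck, \emph{Sur quelques points d'alg\`ebre homologique}, T\^ohoku Math. J. (2) \textbf{9} (1957), 119--221.

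\bibitem{hovey}
M.~Hovey, \emph{Cotorsion pairs, model category structures, and representation theory}, Math. Z. \textbf{241} (2002), 553--592.

\bibitem{keller}
B.~Keller, \emph{Chain complexes and stable categories}, Manuscripta Math. \textbf{67} (1990), 379--417.

\bibitem{nakaoka-palu}
H.~Nakaoka and Y.~Palu, \emph{Extriangulated categories, Hovey twin cotorsion pairs and model structures}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. \textbf{60} (2019), 117--193; arXiv:1605.05607.

\bibitem{positselski}
L.~Positselski, \emph{Mixed Artin--Tate motives with finite coefficients}, Mosc. Math. J. \textbf{11} (2011), 317--402.

\bibitem{stovicek}
J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Exact model categories, approximation theory, and cohomology of quasi-coherent sheaves}, in: Advances in Representation Theory of Algebras, EMS Ser. Congr. Rep., Eur. Math. Soc., Z\"urich, 2013, 297--367.

\bibitem{zhou}
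P.~Zhou, \emph{A Hovey triple arising from two cotorsion pairs}, arXiv:1912.00927.

\end{thebibliography}

\end{document}
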